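\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\inder}{\mathfrak{inder}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sig}{sign}

\newtheorem{theorem}{Theorem}[section]
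\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real symplectic triple systems]{A short proof of the classification of real simple symplectic triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draper and Elduque classified the real simple symplectic triple systems with the help of an explicit model for each of them. A short proof of their theorem is given here, which needs no models, no Satake diagrams and no tables of representations.

A single argument, valid for all types, shows that such a system is determined up to isomorphism by its standard enveloping algebra alone.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic triple systems are the ternary algebras that coordinatize the simple Lie algebras with a contact grading. Yamaguti and Asano \cite{YA} extracted them from Freudenthal's work on the exceptional Lie algebras, and the simple ones over algebraically closed fields are listed in \cite{Eld06}. Two Lie algebras are attached to each system $T$: the standard enveloping algebra $\g(T)$ and the inner derivation algebra $\inder(T)$. Draper and Elduque \cite[Theorem~7.5]{DE} found all the pairs $(\g(T),\inder(T))$ with $T$ real and simple, and proved that the pair determines $T$. Our purpose is to give a short proof of this theorem.

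The proof in \cite{DE} starts from the complex classification, finds the real forms of the exceptional modules in a table of Cartan indices, and builds a linear model of every system. This determines $T$ up to a simultaneous change of sign of its bilinear form and its triple product. The sign is then removed by exhibiting a $\ZZ/4$-grading on each of the models in turn.

The list of pairs is also known in Differential Geometry. It appears in the table of special symplectic subalgebras of Cahen and Schwachh\"ofer \cite[\S2.2]{CS}, and in the classification of the real contact gradings (see \cite{Cheng}, \cite[\S3.2.10]{CapSlovak} and \cite{AG}), which is usually obtained by inspecting the Satake diagrams. The same diagrams are used for the real minimal nilpotent orbits in \cite{Okuda} and for the real inner ideals in \cite{DM}. A real form has at most one contact grading up to isomorphism, but this again determines $T$ only up to sign, because the system depends on a generator of the top component of the grading. Inner automorphisms cannot always change the sign of this generator, since in the Hermitian case there are two minimal nilpotent orbits \cite[Theorem~1.4]{Okuda}.

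We work throughout with the copy $\frs$ of $\frsl_2(\RR)$ in $\g(T)$. An elementary computation with two exponentials shows that $\frs$ is unique up to automorphisms. The sign is settled by looking at the compact element $e-f$ of $\frs$ instead of the nilpotent element $e$: a Chevalley involution takes $e-f$ to its opposite, and hence induces an outer automorphism of $\frs$. Neither step involves any classification. The list of pairs then comes from Cartan's list of real forms, by a matrix rank in the classical types and a signature in the exceptional ones.

Several ingredients are borrowed. The passage between triple systems and Lie algebras is due to \cite{YA} (see also \cite{Eld06,CS}). Moving extremal elements by exponentials is a familiar technique \cite{CSUW,CI,DMM}. The existence of a real Chevalley involution is due to Vogan \cite[Chapter~I, \S7]{BW} and, for reductive groups, to Adams \cite{Adams}. The signature formula is \cite[Proposition~5.3]{DE}. What we need of these results is proved below. The contribution of this paper is the way they are combined, and above all the uniform treatment of the sign, which we have not found in the literature. The linear models of \cite{DE} are not part of the classification theorem, and they are not recovered here.

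\medskip

Section~\ref{se:STS} translates the problem into one about certain subalgebras $\frsl_2(\RR)$, called contact subalgebras, and Section~\ref{se:contact} proves their conjugacy. Section~\ref{se:forms} finds the real forms that contain one. Section~\ref{se:classification} deals with the sign and ends with the classification (Theorem~\ref{th:main}).

\section{Symplectic triple systems}\label{se:STS}

The contents of this section are known \cite{YA,Eld06}. All vector spaces are finite-dimensional, and $\kappa$ denotes the Killing form of the Lie algebra $\g$ under consideration.

\begin{df}
A \emph{real symplectic triple system} is a real vector space $T$ with a non-zero alternating form $(\cdot\vert\cdot)$ and a trilinear product $[x,y,z]=d_{x,y}(z)$ such that, for all $x,y,z,w\in T$,
\begin{gather}
d_{x,y}=d_{y,x},\label{eq:1}\\
[x,y,z]-[x,z,y]=(x\vert z)y-(x\vert y)z+2(y\vert z)x,\label{eq:2}\\
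[d_{x,y},d_{z,w}]=d_{[x,y,z],w}+d_{z,[x,y,w]},\label{eq:3}\\
([x,y,z]\vert w)+(z\vert[x,y,w])=0.\label{eq:4}
\end{gather}
Isomorphisms are required to preserve both the form and the product. The system is \emph{simple} if its product is non-zero and its only ideals (subspaces $I$ with $[T,T,I]+[T,I,T]\subset I$) are $0$ and $T$.
\end{df}

The system $T$ is simple if and only if its form is non-degenerate. Indeed, the radical of the form is an ideal by \eqref{eq:2} and \eqref{eq:4}. On the other hand, \eqref{eq:2} gives $[x,x,z]-[x,z,x]=3(x\vert z)x$. So the product is non-zero, and an ideal containing $z$ contains every $x$ with $(x\vert z)\neq0$. These elements span $T$ unless $z$ lies in the radical.

Let $V$ be a real plane with an alternating form and a basis $\{v_+,v_-\}$ such that $\langle v_+\vert v_-\rangle=1$. Let $(e,h,f)$ be the corresponding standard basis of $\frsl(V)=\frsl_2(\RR)$, and put $\gamma_{a,b}=\langle a\vert\cdot\rangle b+\langle b\vert\cdot\rangle a$. Thus $\gamma_{v_+,v_+}=2e$ and $\gamma_{v_+,v_-}=-h$. The operators $d_{x,y}$ span a Lie algebra $\inder(T)$, and the \emph{standard enveloping algebra} of $T$ is the Lie algebra \cite[Theorem~2.9]{Eld06}
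\[
\g(T)=\frsl(V)\oplus\inder(T)\oplus(V\otimes T).
\]
Here the first two summands are commuting subalgebras acting naturally on the third, and
\begin{equation}\label{eq:bracket}
[a\otimes x,b\otimes y]=(x\vert y)\gamma_{a,b}+\langle a\vert b\rangle d_{x,y}.
\end{equation}

\begin{df}
Let $\g$ be a simple Lie algebra over $\FF=\RR$ or $\CC$, and let $\frs\cong\frsl_2(\FF)$ be a subalgebra with centralizer $\frz$. We call $\frs$ a \emph{contact subalgebra} if, as an $\frs$-module,
\begin{equation}\label{eq:contact}
\g=\frs\oplus\frz\oplus(V\otimes T),
\end{equation}
where $V=\FF^2$ is the natural module and $T\neq0$ is a trivial module. Any standard basis $(e,h,f)$ of $\frs$ is then called a \emph{contact triple}.
\end{df}

In this situation the eigenspaces of $\ad h$ give the grading
\[
\g_{-2}=\FF f,\quad \g_{\pm1}=v_\pm\otimes T,\quad \g_0=\FF h\oplus\frz,\quad \g_2=\FF e.
\]
The form $\kappa$ pairs $\g_i$ non-degenerately with $\g_{-i}$, and $\kappa(\g_i,\g_j)=0$ if $i+j\neq0$. If $\FF=\RR$, then $\g$ has no complex structure, because $\dim\g_2=1$. Hence $\g_\CC$ is simple, of rank at least $2$. In a real form of a complex simple Lie algebra, a subalgebra $\frs\cong\frsl_2(\RR)$ is contact if and only if $\frs_\CC$ is.

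\begin{proposition}\label{pr:dictionary}
Let $T$ and $T'$ be real simple symplectic triple systems.
\begin{enumerate}
\item The algebra $\g(T)$ is simple, and $\frsl(V)$ is a contact subalgebra with centralizer $\inder(T)$.
\item Up to isomorphism, every real simple Lie algebra with a contact subalgebra arises in this way.
\item If some isomorphism $\g(T)\to\g(T')$ is the identity on $\frsl(V)$, then $T\cong T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Only the simplicity needs proof. A non-zero ideal $I$ is an $\frsl(V)$-submodule, so it meets one of the three isotypic summands of $\g(T)$. If $0\neq d\in I\cap\inder(T)$, then $I$ contains $V\otimes d(T)\neq0$. If $I$ contains $V\otimes x\neq0$, then it contains $[v_+\otimes x,v_+\otimes y]=2(x\vert y)e$ for all $y$, and hence $e$. So in all cases $I$ contains $\frsl(V)$, which generates $\g(T)$ as an ideal.

(2) Start from \eqref{eq:contact}. The algebra $\frz$ acts on $V\otimes T$ through the factor $T$. As $V\otimes V\cong\frs\oplus\RR$, the $\frs$-invariance of the bracket forces \eqref{eq:bracket}, for an alternating form $(\cdot\vert\cdot)$ and a symmetric bilinear map $d\colon T\times T\to\frz$. Put $[x,y,z]=d_{x,y}.z$. The $\frz$-invariance of the bracket gives \eqref{eq:3} and \eqref{eq:4}, and the Jacobi identity for $v_-\otimes x$, $v_+\otimes y$, $v_+\otimes z$ is exactly \eqref{eq:2}. The form is non-degenerate, because
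\[
\kappa(v_-\otimes x,v_+\otimes y)=\kappa(f,[v_+\otimes x,v_+\otimes y])=2(x\vert y)\kappa(f,e).
\]
Finally, both $\frs\oplus d_{T,T}\oplus(V\otimes T)$ and the kernel of the action of $\frz$ on $T$ are ideals of $\g$. Therefore $\frz\cong\inder(T)$ and $\g\cong\g(T)$.

(3) Such an isomorphism takes $\inder(T)$ to $\inder(T')$, and by Schur's Lemma it acts on $V\otimes T$ as $\id\otimes\varphi$, for a linear bijection $\varphi\colon T\to T'$. By \eqref{eq:bracket}, $\varphi$ preserves the form and $d_{x,y}$ is sent to $d_{\varphi(x),\varphi(y)}$. Hence $\varphi$ preserves the product too.
\end{proof}

\section{Contact subalgebras}\label{se:contact}

We first describe the complex case. Given a root $\alpha$, we write $\g^\alpha$ for its root space, $h_\alpha$ for its coroot, and $\frs_\alpha=\g^\alpha\oplus\CC h_\alpha\oplus\g^{-\alpha}$. If there is only one root length, all roots count as long.

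\begin{lemma}\label{le:long}
Let $\g$ be a complex simple Lie algebra of rank at least $2$, with Cartan subalgebra $\frc$.
\begin{enumerate}
\item If $\alpha$ is a long root, then $\frs_\alpha$ is a contact subalgebra.
\item If $(e,h,f)$ is a contact triple with $h\in\frc$, then it spans $\frs_\theta$ for a long root $\theta$, and $e\in\g^\theta$. If $\g$ has type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, then $\frz$ is simple of type $A_1$, $C_3$, $A_5$, $D_6$ or $E_7$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha$ long, $\lvert\beta(h_\alpha)\rvert\le1$ for all roots $\beta\neq\pm\alpha$. This gives \eqref{eq:contact}, with $T\neq0$ because $\frs_\alpha$ is not an ideal.

For (2), choose simple roots that are non-negative on $h$. The highest root $\theta$, which is long, takes the largest value on $h$, namely $2$. Hence $\g^\theta=\CC e$, $\g^{-\theta}=\CC f$ and $h=h_\theta$. Then $\frz$ is the sum of $\ker\theta\subset\frc$ and the root spaces $\g^\alpha$ with $\alpha\perp\theta$, and the simple roots orthogonal to $\theta$ form a base of its root system. In the exceptional types these are all the simple roots but one, and they form the stated diagrams.
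\end{proof}

From now on $\g$ is real. An element $y\neq0$ is \emph{extremal} if $[y,[y,\g]]\subset\RR y$. The grading shows that the elements $e$ and $f$ of any contact triple are extremal.

\begin{lemma}\label{le:extremal}
Let $(e,h,f)$ be a contact triple of $\g$, and let $y$ be an extremal element with $\kappa(e,y)\neq0$. Then some automorphism of $\g$ fixes $e$ and takes $y$ into $\RR f$.
\end{lemma}

\begin{proof}
Write $y=\sum y_i$ with $y_i\in\g_i$. Since $\kappa(e,y)\neq0$, we may scale $y$ so that $y_{-2}=f$. The automorphisms $\exp(\ad x)$ with $x\in\g_1$ or $x\in\g_2$ fix $e$ and do not change $y_{-2}$. For $x\in\g_1$, the effect on $y_{-1}$ is to add $[x,f]$. As $[\g_1,f]=\g_{-1}$, we may assume $y_{-1}=0$. Next, $\exp(t\ad e)$ keeps $y_{-1}=0$ and adds $th$ to $y_0$, so we may also assume $y_0\in\frz$.

Now $[e,y]=h$, and therefore $[h,y]=[y,[y,e]]\in\RR y$. Thus $y$ is an eigenvector of $\ad h$, and $y=y_{-2}=f$.
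\end{proof}

\begin{proposition}\label{pr:conjugate}
Any two contact subalgebras of a real simple Lie algebra $\g$ are conjugate under $\Aut(\g)$.
\end{proposition}

\begin{proof}
Let $(e,h,f)$ and $(e',h',f')$ be contact triples. We move the second one by successive automorphisms. The span of the orbit of $e'$ is a non-zero ideal, hence all of $\g$, so we may assume $\kappa(e,e')\neq0$. By Lemma~\ref{le:extremal} we may then assume $e'\in\RR f$. As $\kappa(e',f')\neq0$, we now have $\kappa(f,f')\neq0$. The same lemma, applied to the contact triple $(f,-h,e)$, moves $f'$ into $\RR e$ and fixes $e'$. After this, $e'$ and $f'$ generate the same subalgebra as $e$ and $f$.
\end{proof}

\section{The real forms with a contact subalgebra}\label{se:forms}

Two standard facts on a real semisimple Lie algebra $\g$ will be used here and in the next section.
\begin{itemize}
\item[(C1)] If $x\in\g$ is \emph{elliptic}, that is, $\ad x$ is semisimple with purely imaginary eigenvalues, then $x\in\frk$ for some Cartan decomposition $\g=\frk\oplus\frp$. (The closure of $\exp(\RR\ad x)$ is compact, so \cite[Chapter~VI, Theorem~2.1]{Helgason} applies.)
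\item[(C2)] If $\frt$ is a maximal abelian subalgebra of $\frk$, then its centralizer in $\g$ is a Cartan subalgebra \cite[Proposition~6.60]{Knapp}.
\end{itemize}
For a contact triple $(e,h,f)$, the element $k=e-f$ is elliptic, because $ik$ is conjugate to $h$ in $\frs_\CC$. More precisely, the eigenvalues of $\ad k$ are among $0,\pm i,\pm2i$, and $\pm2i$ have multiplicity one.

In this section we also use Cartan's list of the real forms of the complex simple Lie algebras, with their maximal compact subalgebras \cite[Chapter~X, \S6]{Helgason}. The entries we need are recalled as they arise. The compact forms are discarded at once, since they have no non-zero ad-nilpotent elements. In any other form, by Proposition~\ref{pr:conjugate}, it is enough to compute the centralizer of one contact subalgebra.

\subsection{Classical envelope}

Here $\g_\CC$ is $\frsl_m(\CC)$ with $m\ge3$, $\frsp_{2m}(\CC)$ with $m\ge2$, or $\frso_m(\CC)$ with $m\ge7$. The non-compact real forms are the algebras $\frsl_r(\HH)$, $\frsp_{r,s}$ and $\frso_{m-1,1}(\RR)$, together with those in the first column of the following table.
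\[
\begin{array}{l|l|l|l}
\g&U&\g_U&\frz\\ \hline
\frsp_{2n+2}(\RR)&\RR^2&\frsp_2(\RR)&\frsp_{2n}(\RR)\\
\frso_{p+2,q+2}(\RR)&\RR^{2,2}&\frsl_2(\RR)\oplus\frsl_2(\RR)&\frso_{p,q}(\RR)\oplus\frsl_2(\RR)\\
\frso^*_{2n+4}&\HH^2&\frsl_2(\RR)\oplus\frsu_2&\frso^*_{2n}\oplus\frsu_2\\
\frsl_{n+2}(\RR)&\RR^2&\frsl_2(\RR)&\frgl_n(\RR)\\
\frsu_{p+1,n+1-p}&\CC^{1,1}&\frsu_{1,1}&\fru_{p,n-p}
\end{array}
\]

\begin{proposition}\label{pr:classical}
Among these real forms, those with a contact subalgebra are the ones in the table, and the centralizer is given in its last column.
\end{proposition}

\begin{proof}
Let $(e,h,f)$ be a contact triple. By Lemma~\ref{le:long} and the conjugacy of the Cartan subalgebras of $\g_\CC$, the matrix $e$ is conjugate to a long root vector for the diagonal Cartan subalgebra. Hence $e$ has rank $1$ in $\frsl_m(\CC)$ and in $\frsp_{2m}(\CC)$, while in $\frso_m(\CC)$ it has rank $2$ and square $0$. A quaternionic linear map has even complex rank, which excludes $\frsl_r(\HH)$ and $\frsp_{r,s}$. In $\frso_{m-1,1}(\RR)$ the image of $e$ would be a totally isotropic real plane, which does not exist.

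For each $\g$ in the table, split the natural module as $U\oplus W$, orthogonally if there is a form, with $U$ as indicated. The elements of $\g$ that preserve $U$ and annihilate $W$ form the subalgebra $\g_U$. (It is $\frso_{2,2}(\RR)$ in the second row and $\frso^*_4$ in the third.) Let $\frs$ be an ideal of $\g_U$ isomorphic to $\frsl_2(\RR)$. In the usual notation, $\frs_\CC$ is attached to the long root $2\epsilon_1$ in the first row, to one of $\epsilon_1\pm\epsilon_2$ in the next two, and to $\epsilon_1-\epsilon_2$ in the last two. So $\frs$ is a contact subalgebra.

Since $\frs U=U$ and $\frs W=0$, the centralizer consists of block diagonal maps. The block on $W$ is arbitrary in the classical algebra of $W$. The block on $U$ is zero in the first row, lies in the other ideal of $\g_U$ in the next two, and is a scalar determined by the trace condition in the last two. This gives the last column.
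\end{proof}

\subsection{Exceptional envelope}

Write $\sig(\g)=\dim\frp-\dim\frk$ for the signature of the Killing form. It is the second subscript in the name of an exceptional real form. The next table gives, for each exceptional type, the signatures of its non-compact real forms, and then all the real forms of the type of $\frz_\CC$ (Lemma~\ref{le:long}), with their signatures in brackets.
\[
\begin{array}{l|l|l}
G_2&2&\frsl_2(\RR)\,[1],\ \frsu_2\,[-3]\\[2pt]
F_4&4,-20&\frsp_6(\RR)\,[3],\ \frsp_{2,1}\,[-5],\ \frsp_{3,0}\,[-21]\\[2pt]
E_6&6,2,-14,-26&\frsl_6(\RR)\,[5],\ \frsl_3(\HH)\,[-7],\ \frsu_{3+j,3-j}\,[1-4j^2]\ \ (0\le j\le3)\\[2pt]
E_7&7,-5,-25&\frso^*_{12}\,[-6],\ \frso_{6+j,6-j}(\RR)\,[6-2j^2]\ \ (0\le j\le6)\\[2pt]
E_8&8,-24&\fre_{7,7}\,[7],\ \fre_{7,-5}\,[-5],\ \fre_{7,-25}\,[-25],\ \fre_{7,-133}\,[-133]
\end{array}
\]
Within each row, the signatures in brackets are all different.

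\begin{proposition}\label{pr:exceptional}
A non-compact exceptional real form $\g$ has a contact subalgebra if and only if it is neither $\frf_{4,-20}$ nor $\fre_{6,-26}$. In that case $\frz$ is the algebra in the corresponding row whose signature is $\sig(\g)-1$.
\end{proposition}

\begin{proof}
Suppose that $(e,h,f)$ is a contact triple. The form $\kappa$ has signature $0$ on $\g_i\oplus\g_{-i}$ for $i=1,2$. Moreover $\kappa(h,h)>0$ and $\kappa(h,\frz)=\kappa(e,[f,\frz])=0$. As $\frz_\CC$ is simple, $\kappa\vert_\frz$ is a multiple of the Killing form of $\frz$. The multiple is positive, since both forms are positive on a coroot of $\frz_\CC$. Hence
\[
\sig(\g)=1+\sig(\frz).
\]
This identifies $\frz$. It also excludes $\fre_{6,-26}$, because no real form of $A_5$ has signature $-27$.

Suppose now that $\g=\frf_{4,-20}$. By (C1), $k=e-f$ lies in a maximal abelian subalgebra $\frt$ of some $\frk\cong\frso_9$, and $\frt$ is a Cartan subalgebra of $\g$, as both ranks are $4$. Lemma~\ref{le:long}, applied to a standard basis of $\frs_\CC$ with middle element $ik$, shows that $\frs_\CC$ is attached to a long root of $\frt_\CC$. But the $24$ long roots of $B_4$ exhaust the long roots of $F_4$. So $\frs\subset\frk$, which is impossible because $e$ is ad-nilpotent.

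It remains to prove existence. In a split form, any long root gives a contact subalgebra. The other five algebras are $\fre_{6,2}$, $\fre_{6,-14}$, $\fre_{7,-5}$, $\fre_{7,-25}$ and $\fre_{8,-24}$, where $\frk$ is respectively
\[
\frsu_6\oplus\frsu_2,\quad \frso_{10}\oplus\RR,\quad \frso_{12}\oplus\frsu_2,\quad \fre_6\oplus\RR,\quad \fre_7\oplus\frsu_2.
\]
In each case $\frk$ has the same rank as $\g$, so it contains a Cartan subalgebra $\frt$ of $\g$. Every root space lies in $\frk_\CC$ or in $\frp_\CC$. Choose one, $\g^\alpha$, in $\frp_\CC$. As $\alpha$ is imaginary on $\frt$, complex conjugation swaps $\g^\alpha$ and $\g^{-\alpha}$. Thus $\g\cap\frs_\alpha$ is a real form of $\frs_\alpha$ that meets $\frp$ non-trivially, so it is isomorphic to $\frsl_2(\RR)$. All roots are long in type $E$, so this is a contact subalgebra.
\end{proof}

\section{The classification of the real simple symplectic triple systems}\label{se:classification}

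Proposition~\ref{pr:conjugate} matches two contact subalgebras, while Proposition~\ref{pr:dictionary}(3) asks us to match them element by element. The gap is closed by the real Chevalley involution \cite{BW,Adams}, for which we give a direct proof.

\begin{lemma}\label{le:chevalley}
If $k$ is an elliptic element of a real semisimple Lie algebra $\g$, then $\omega(k)=-k$ for some $\omega\in\Aut(\g)$.
\end{lemma}

\begin{proof}
By (C1) and (C2), $k$ lies in an abelian subalgebra $\frt\subset\frk$ whose centralizer $\frc$ is a Cartan subalgebra. No root of $\frc_\CC$ vanishes on $\frt$, so there is $t\in\frt$ with $\alpha(t)\in i\RR\setminus\{0\}$ for every root $\alpha$. Call $\alpha$ positive if $\alpha(t)/i>0$, and let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, with coroots $h_1,\dots,h_\ell$.

The conjugation $\sigma$ of $\g_\CC$ relative to $\g$ takes $\g^\alpha$ to $\g^{\bar\alpha}$, where $\bar\alpha(x)=\overline{\alpha(x)}$ for $x\in\frc$. The additive involution $\alpha\mapsto-\bar\alpha$ preserves the value at $t$, so it permutes the simple roots. Write $\bar\alpha_j=-\alpha_{j'}$, so that $\sigma h_j=-h_{j'}$. We claim that generators $e_j\in\g^{\alpha_j}$ and $f_j\in\g^{-\alpha_j}$, with $[e_j,f_j]=h_j$, can be chosen so that
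\begin{equation}\label{eq:sigma}
\sigma e_j=c_jf_{j'},\qquad \sigma f_j=c_je_{j'},\qquad c_j=\pm1.
\end{equation}
If $j\neq j'$, choose $e_j$ and $f_j$ for one index of the pair, and put $e_{j'}=\sigma f_j$ and $f_{j'}=\sigma e_j$. If $j=j'$, any choice has $\sigma e_j=cf_j$ and $\sigma f_j=c'e_j$ for some scalars $c,c'$. Here $cc'=1$ because $\sigma h_j=-h_j$, and $\bar cc'=1$ because $\sigma^2=\id$. So $c$ is real. Replacing $(e_j,f_j)$ by $(re_j,r^{-1}f_j)$, with $r=\lvert c\rvert^{-1/2}$, proves the claim.

By the isomorphism theorem \cite[\S14]{Humphreys}, there is an automorphism $\omega$ of $\g_\CC$ with $\omega e_j=f_j$ and $\omega f_j=e_j$ for all $j$. By \eqref{eq:sigma}, $\omega\sigma$ and $\sigma\omega$ agree on these generators, so $\omega$ preserves $\g$. Since $\omega h_j=-h_j$, it acts as $-\id$ on $\frc$, which contains $k$.
\end{proof}

\begin{proposition}\label{pr:extend}
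Every automorphism of a contact subalgebra $\frs$ of a real simple Lie algebra $\g$ extends to an automorphism of $\g$.
\end{proposition}

\begin{proof}
The automorphisms that extend form a subgroup of $\Aut(\frs)=\mathrm{PGL}_2(\RR)$. It contains the maps $\exp(\ad x)$, $x\in\frs$, and hence the subgroup $\mathrm{PSL}_2(\RR)$ of index $2$. So it is enough to extend one automorphism outside $\mathrm{PSL}_2(\RR)$.

Apply Lemma~\ref{le:chevalley} to $k=e-f$. As the eigenvalues $\pm2i$ of $\ad k$ have multiplicity one,
\[
\frs=\RR k\oplus\ker\bigl((\ad k)^2+4\bigr),
\]
and therefore $\omega$ preserves $\frs$. Its restriction is the conjugation by a matrix that anticommutes with $k=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Such a matrix has the form $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$, so its determinant is negative.
\end{proof}

We can now state and prove the classification.

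\begin{theorem}\label{th:main}
Up to isomorphism, the pairs $(\g(T),\inder(T))$ attached to the real simple symplectic triple systems $T$ are exactly the following:
\begin{enumerate}
\item Symplectic: $(\frsp_{2n+2}(\RR),\frsp_{2n}(\RR))$, $n\ge1$;
\item Orthogonal: $(\frso_{p+2,q+2}(\RR),\frso_{p,q}(\RR)\oplus\frsl_2(\RR))$, $p,q\ge0$, $p+q\ge3$;
\item Quaternionic: $(\frso^*_{2n+4},\frso^*_{2n}\oplus\frsu_2)$, $n\ge2$;
\item Special: $(\frsl_{n+2}(\RR),\frgl_n(\RR))$, $n\ge1$;
\item Unitarian: $(\frsu_{p+1,n+1-p},\fru_{p,n-p})$, $n\ge1$, $0\le p\le n$;
\item Exceptional:
\begin{gather*}
(\g_{2,2},\frsl_2(\RR)),\quad (\frf_{4,4},\frsp_6(\RR)),\\
(\fre_{6,6},\frsl_6(\RR)),\quad (\fre_{6,2},\frsu_{3,3}),\quad (\fre_{6,-14},\frsu_{5,1}),\\
(\fre_{7,7},\frso_{6,6}(\RR)),\quad (\fre_{7,-5},\frso^*_{12}),\quad (\fre_{7,-25},\frso_{10,2}(\RR)),\\
(\fre_{8,8},\fre_{7,7}),\quad (\fre_{8,-24},\fre_{7,-25}).
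\end{gather*}
\end{enumerate}
Two real simple symplectic triple systems are isomorphic if and only if their standard enveloping algebras are isomorphic.
\end{theorem}

\begin{proof}
By parts (1) and (2) of Proposition~\ref{pr:dictionary}, the pairs $(\g(T),\inder(T))$ are the pairs $(\g,\frz)$ where $\g$ is real simple and $\frz$ is the centralizer of a contact subalgebra. Propositions~\ref{pr:classical} and~\ref{pr:exceptional} give the list.

Isomorphic systems clearly have isomorphic envelopes. Conversely, let $\Phi\colon\g(T)\to\g(T')$ be an isomorphism. Composing it with automorphisms of $\g(T')$, we may assume by Proposition~\ref{pr:conjugate} that $\Phi$ takes $\frsl(V)$ to $\frsl(V)$, and then by Proposition~\ref{pr:extend} that it is the identity on $\frsl(V)$. Now $T\cong T'$ by Proposition~\ref{pr:dictionary}(3).
\end{proof}

\begin{remark}
Let $T^{[-1]}$ be the system obtained from a real simple system $T$ by changing the sign of both the form and the product. The matrix $\mathrm{diag}(1,-1)$, acting on $V$ and by conjugation on $\frsl(V)$, induces an isomorphism $\g(T)\cong\g(T^{[-1]})$. Hence $T\cong T^{[-1]}$, which is the result obtained type by type in \cite[\S7]{DE}. Likewise, $T$ is isomorphic to any of the models in \cite{DE} that has the same envelope.
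\end{remark}

\end{document}
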